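\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Non-vanishing and monomials of equivariant Schubert structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

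\begin{abstract}
We determine which monomials in the simple roots occur in a torus-equivariant Schubert structure constant of a flag variety of any finite Lie type. The answer is a system of linear inequalities, one for each standard Levi subgroup. Their constant terms depend only on which ordinary structure constants vanish.

In particular, we prove the non-vanishing conjecture of Robichaux, Yadav and Yong and the conjecture of Chen, Fan, Xiong and Yao on single and double supports. As an application of the method we show that the non-vanishing of equivariant three-point Gromov--Witten invariants of any $G/P$ is decided by the non-equivariant ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from the vanishing problem}
Let $G$ be a complex semisimple group with Borel subgroup $B$, maximal torus $T\subset B$, simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. The Schubert classes $\sigma_w$, $w\in W$, form a basis of the equivariant cohomology ring $H_T^*(G/B)$. The \emph{equivariant structure constants} are defined by
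\[
\sigma_u\sigma_v=\sum_{w\in W}c_{u,v}^w\,\sigma_w .
\]
Each $c_{u,v}^w$ is a homogeneous polynomial of degree $\ell(u)+\ell(v)-\ell(w)$ in the simple roots, and its coefficients are nonnegative integers by a theorem of Graham \cite{Gr01}. Its constant term $\bar c_{u,v}^{\,w}$ is the \emph{ordinary structure constant}, which counts the flags in an intersection of three Schubert varieties in general position.

Several tools decide whether an ordinary constant vanishes: Purbhoo's tangent space criterion \cite{Pu06}, the Horn recursion for cominuscule varieties \cite{PS08}, the randomized polynomial time test of Pak and Robichaux in classical types \cite{PR25} and, in type A, the nonnegative algorithm of Spink and Tewari \cite{ST26}. One would like to reduce the equivariant problem to the ordinary one.

For Grassmannians such a reduction is due to Anderson, Richmond and Yong \cite{ARY13}, who use it to prove an equivariant saturation theorem. See \cite{Mo18} for isotropic Grassmannians. In 2019 Robichaux, Yadav and Yong \cite{RYY} conjectured that the two monotonicity properties behind this reduction hold for every $G/B$; we state them in Corollary~\ref{cor:RYY}. They also raised the finer problem of deciding which monomials occur in $c_{u,v}^w$. More recently Chen, Fan, Xiong and Yao \cite[Conjecture A]{CFXY26} conjectured a formula for the support of a product of double Schubert polynomials in terms of single Schubert polynomials, and they expect it to hold in all types. In type A they prove one inclusion in general. They prove the other in three cases where a positive rule is available: the Pieri case, separated descents and inverse Grassmannian permutations.

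In this paper we prove both conjectures in all finite types and we describe all monomials of $c_{u,v}^w$. The proofs are geometric and use no combinatorial rule.

\subsection{Mathematical setup}
We write $\le$ for the Bruhat order and $\le_L$ for the \emph{left weak order}. Thus $u'\le_L u$ means that $u=u''u'$ with $\ell(u)=\ell(u'')+\ell(u')$. Put $[r]=\{1,\dots,r\}$. For $J\subset[r]$ let $W_J$ be the subgroup generated by the simple reflections $s_j$, $j\in J$, and let ${}^JW$ be the set of minimal length representatives of the cosets $W_Jx$.

For $u,v,w\in W$ with $v\le w$ we define the \emph{defect}
\begin{equation}\label{eq:defect}
\delta(u,v,w):=\min\left\{\ell(u)-\ell(u') : u'\le_L u,\ \ \bar c_{u',v}^{\,z}\neq0\text{ for some }z\le w\right\}.
\end{equation}
The set is nonempty, as we may take $u'=1$ and $z=v$. For $u,v\le w$ and $J\subset[r]$ we define
\begin{equation}\label{eq:defectJ}
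\delta_J(u,v,w):=\min\left\{\delta(a,b,c) :
\begin{array}{l}
x\in{}^JW,\quad a,b,c\in W_J,\quad a\le c,\quad b\le c,\\
u\le ax,\quad v\le bx,\quad cx\le w
\end{array}\right\}.
\end{equation}
This set is nonempty too: write $w=cx$ and take $a=b=c$. Both numbers depend only on the Coxeter group $W$ and on which ordinary constants are zero. Recall that $c_{u,v}^w=0$ unless $u,v\le w$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $u,v\le w$, and let $m_1,\dots,m_r$ be nonnegative integers with sum $\ell(u)+\ell(v)-\ell(w)$. The monomial $\alpha_1^{m_1}\cdots\alpha_r^{m_r}$ occurs in $c_{u,v}^w$ if and only if
\begin{equation}\label{eq:inequalities}
\sum_{j\in J}m_j\ \ge\ \delta_J(u,v,w)\qquad\text{for all }J\subset[r].
\end{equation}
\end{theorem}

In particular the Newton polytope of $c_{u,v}^w$ is saturated, as predicted in \cite{RYY}. The inequality for $J=[r]$ does not depend on the monomial, and it turns out to decide by itself whether $c_{u,v}^w$ is zero.

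\begin{theorem}\label{thm:nonvanishing}
For $u,v,w\in W$ the following are equivalent:
\begin{enumerate}
\item $c_{u,v}^w\neq0$;
\item $u\le w$, and $\bar c_{u',v}^{\,w}\neq0$ for some $u'\le_L u$;
\item $\bar c_{u',v}^{\,w}\neq0$ for some $u'\le_L u$, and $\bar c_{u,v'}^{\,w}\neq0$ for some $v'\le_L v$.
\end{enumerate}
\end{theorem}

For $W=S_n$ and $\alpha_i=t_{i+1}-t_i$ the $c_{u,v}^w$ are the structure constants of double Schubert polynomials. As $n$ is arbitrary, the equivalence of (1) and (3) gives \cite[Conjecture A]{CFXY26}. By \cite[Theorem 1.1]{CFXY26} it also gives their Conjecture B on triple supports. The next statement is the conjecture of Robichaux, Yadav and Yong.

\begin{corollary}\label{cor:RYY}
Assume that $c_{u,v}^w\neq0$.
\begin{enumerate}
\item If $s$ is a simple reflection with $u<su\le w$, then $c_{su,v}^w\neq0$.
\item If $\ell(w)<\ell(u)+\ell(v)$, then $c_{su,v}^w\neq0$ for some simple reflection $s$ with $su<u$.
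\end{enumerate}
\end{corollary}

Now let $P\supset B$ be a parabolic subgroup, and let $W^P$ be the set of minimal length representatives of $W/W_P$. For $u,v,w\in W^P$ and an effective curve class $d$, denote by $N_{u,v}^{w,d}$ the coefficient of $q^d\sigma_w$ in the equivariant quantum product of $\sigma_u$ and $\sigma_v$ on $G/P$ \cite{Mi06}. Its constant term $\bar N_{u,v}^{w,d}$ is an ordinary Gromov--Witten invariant.

\begin{theorem}\label{thm:quantum}
We have $N_{u,v}^{w,d}\neq0$ if and only if there are $u'\le_L u$ and $v'\le_L v$ with $\bar N_{u',v}^{w,d}\neq0$ and $\bar N_{u,v'}^{w,d}\neq0$.
\end{theorem}

Our approach is to add one more flag to the problem. We let the flag defining the condition $u$ move, and we study the locus where the resulting intersection is nonempty. When $c_{u,v}^w$ is nonzero, it is a multiple of the multidegree of this locus. The defect \eqref{eq:defect} is its codimension.

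Several ingredients have appeared before. Moving Schubert varieties to prove equivariant positivity is the method of \cite{An07}, and a second reference flag underlies triple Schubert calculus \cite{KT03,GX25}. Sweeping out a subvariety with minimal parabolic subgroups in order to find its Schubert coefficients is a technique of Brion \cite{Br98}. For the non-vanishing of equivariant multiplicities at attractive fixed points see \cite{Br97}. The results on multidegrees come from \cite{CCLMZ20,CCMM23,CCC23}.

For quantum products we do not know a formula like \eqref{eq:defectJ}.

\begin{question}
Can the monomials of $N_{u,v}^{w,d}$ be described, for every $G/P$, in terms of ordinary Gromov--Witten invariants of flag varieties of Levi subgroups?
\end{question}

\subsection{Structure}
Notation and the facts that we need on multidegrees are collected in \S\ref{sec:classes}. In \S\ref{sec:multidegrees} we express structure constants as multidegrees, and we prove Theorem~\ref{thm:nonvanishing} and Corollary~\ref{cor:RYY}. Theorem~\ref{thm:main} is proved in \S\ref{sec:Levi}, which ends with an example. Theorem~\ref{thm:quantum} is the subject of \S\ref{sec:quantum}.

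\section{Equivariant classes of subvarieties}\label{sec:classes}

The structure constants do not change under isogeny, so we take $G$ of adjoint type. Then $(\alpha_1,\dots,\alpha_r)$ identifies $T$ with $(\CC^*)^r$, and $H_T^*(\mathrm{pt})=\ZZ[\alpha_1,\dots,\alpha_r]$. For $J\subset[r]$ let $\lambda_J:\CC^*\to T$ be the cocharacter with
\[
\langle\alpha_j,\lambda_J\rangle=0\ \text{ for }j\in J,\qquad
\langle\alpha_j,\lambda_J\rangle=1\ \text{ for }j\notin J.
\]
Let $B^-$ be the Borel subgroup opposite to $B$, let $U$ be the unipotent radical of $B$, and let $\fu$ be the Lie algebra of $U$. Subvarieties are closed, irreducible and nonempty. The equivariant class of a $T$-stable subvariety $Y$ is denoted by $[Y]$, and a bar denotes the image in ordinary cohomology.

\subsection{Schubert and Richardson varieties}
General references for this subsection are \cite{AF24,Br05}. Let $X=G/P$. For $w\in W^P$ put
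\[
X_w=\overline{BwP/P},\qquad X^w=\overline{B^-wP/P},\qquad \sigma_w=[X^w].
\]
Then $\dim X_w=\codim X^w=\ell(w)$. If $u\in W^P$ and $u'\le_L u$, then $u'\in W^P$. For a $T$-stable subvariety $Y\subset X$ we write $\int_Y\sigma_u$ for the pushforward of $\sigma_u\cdot[Y]$ to a point.

Suppose that $P=B$. The \emph{Richardson variety} $R_{v,w}=X^v\cap X_w$ is nonempty if and only if $v\le w$. In that case it is irreducible of dimension $\ell(w)-\ell(v)$, its class is $\sigma_v\cdot[X_w]$, and
\begin{equation}\label{eq:c as integral}
c_{u,v}^w=\int_{R_{v,w}}\sigma_u .
\end{equation}
We record two further facts for $v\le w$. Since $wB\in R_{v,w}\subset X_w$, we have
\begin{equation}\label{eq:meet}
R_{v,w}\cap X^u\neq\varnothing\quad\Longleftrightarrow\quad u\le w.
\end{equation}
Moreover $\bar\sigma_u\cdot\overline{[R_{v,w}]}=\sum_{z\le w}\bar c_{u,v}^{\,z}\,\overline{[R_{z,w}]}$. A nonzero effective cycle on a projective variety has a nonzero class, so
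\begin{equation}\label{eq:product}
\bar\sigma_u\cdot\overline{[R_{v,w}]}\neq0\quad\Longleftrightarrow\quad \bar c_{u,v}^{\,z}\neq0\text{ for some }z\le w.
\end{equation}

\subsection{Multidegrees}
The following theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang is stated here with codimensions in place of dimensions.

\begin{theorem}[{\cite[Theorem A]{CCLMZ20}}]\label{thm:CCLMZ}
Let $D\subset\PP^{n_1}\times\dots\times\PP^{n_r}$ be a subvariety of codimension $e$, and let $h_1,\dots,h_r$ be the hyperplane classes. Let $0\le m_j\le n_j$ be integers with sum $e$. The coefficient of $h_1^{m_1}\cdots h_r^{m_r}$ in the class of $D$ is nonzero if and only if, for every $J\subset[r]$, the projection of $D$ to $\prod_{j\in J}\PP^{n_j}$ has codimension at most $\sum_{j\in J}m_j$.
\end{theorem}

We need a version for gradings by positive roots. Let $V$ be a representation of $T$ with a basis of weight vectors of \emph{nonzero} weights
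\[
\beta_k=\sum_{j=1}^r b_{kj}\alpha_j,\qquad b_{kj}\in\ZZ_{\ge0},\qquad k=1,\dots,n.
\]
Let $V_J\subset V$ be spanned by those basis vectors with $b_{kj}=0$ for all $j\notin J$. The class $[C]\in H_T^*(V)=\ZZ[\alpha_1,\dots,\alpha_r]$ of a $T$-stable subvariety $C\subset V$ is its \emph{multidegree}. The coordinate projection $V\to V_J$ sends $\xi$ to $\lim_{t\to0}\lambda_J(t)\xi$. Therefore
\begin{equation}\label{eq:projection}
\text{the projection of $C$ to $V_J$ equals }C\cap V_J .
\end{equation}
Taking $J=\varnothing$ shows that $0\in C$.

\begin{lemma}\label{lem:support}
Let $C\subset V$ be a $T$-stable subvariety of codimension $e$. Then $[C]\neq0$. A monomial $\alpha_1^{m_1}\cdots\alpha_r^{m_r}$ of degree $e$ occurs in $[C]$ if and only if
\[
\sum_{j\in J}m_j\ \ge\ \codim(C\cap V_J,V_J)\qquad\text{for all }J\subset[r].
\]
\end{lemma}

\begin{proof}
We use a variant of the standardization of \cite{CCMM23,CCC23}. For every $k$ choose two squarefree monomials $M_k,M_k'$ in new variables, each containing exactly $b_{kj}$ variables of weight $\alpha_j$ for all $j$. No variable is to occur in two of these $2n$ monomials. For every $j$ add $e+1$ unused variables of weight $\alpha_j$. Together the new variables are coordinates on a space
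\[
\widetilde V=\CC^{N_1}\times\dots\times\CC^{N_r},\qquad N_j>e,
\]
where $T$ scales the $j$th factor by $\alpha_j$. Define a $T$-equivariant map $\varphi:\widetilde V\to V$ by $\varphi_k=M_k+M_k'$.

For each $\gamma\in\CC$ the polynomial $M_k+M_k'-\gamma$ is irreducible. Indeed, it has degree one in a variable $y$ of $M_k$, and its coefficients $M_k/y$ and $M_k'-\gamma$ are coprime. The $\varphi_k$ involve disjoint sets of variables, so $\varphi$ is flat and surjective, with reduced and irreducible fibres. Hence $\widetilde C=\varphi^{-1}(C)$ is a $T$-stable subvariety of codimension $e$, and $[\widetilde C]=[C]$.

The unused variables are unconstrained on $\widetilde C$. So a general point of $\widetilde C$ has a nonzero component in every factor, and $\widetilde C$ is the multicone over a subvariety $D\subset\prod_j\PP^{N_j-1}$. The class of $D$ is obtained from $[\widetilde C]$ by substituting $h_j$ for $\alpha_j$. Since $N_j>e$, no monomial of degree $e$ is killed by this substitution. The class of $D$ is nonzero, hence so is $[C]$.

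By \eqref{eq:projection}, the projection of $D$ to the factors in $J$ has the same codimension as $\widetilde C\cap\widetilde V_J$ in $\widetilde V_J=\prod_{j\in J}\CC^{N_j}$. If $b_{kj}>0$ for some $j\notin J$, then $\varphi_k$ vanishes on $\widetilde V_J$. The other $\varphi_k$ involve only coordinates of $\widetilde V_J$. Thus $\varphi$ restricts to a flat surjection $\widetilde V_J\to V_J$, under which $\widetilde C\cap\widetilde V_J$ is the preimage of $C\cap V_J$. These two sets have the same codimension, and Theorem~\ref{thm:CCLMZ} finishes the proof.
\end{proof}

\begin{example}
Let $V=\fu$ in type $A_2$, with coordinates $\xi_{12},\xi_{23},\xi_{13}$, and let $C=\{\xi_{12}=\xi_{13}=0\}$. The codimension of $C\cap V_J$ in $V_J$ is $1$ for $J=\{1\}$ and $0$ for $J=\{2\}$. Accordingly the monomials of $[C]=\alpha_1(\alpha_1+\alpha_2)$ are the quadratic monomials divisible by $\alpha_1$.
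\end{example}

\section{Structure constants as multidegrees}\label{sec:multidegrees}

Throughout this section $Y$ is a $T$-stable subvariety of $X=G/P$, and $u\in W^P$. The translate $gX^u$ depends only on the point $gB^-$ of the flag variety $X^-:=G/B^-$. We denote the base point of $X^-$ by $o$. The map $\xi\mapsto\exp(\xi)o$ is a $T$-equivariant isomorphism from $\fu$ onto the open cell $Uo\subset X^-$.

\subsection{Incidence varieties}
Let $p_1,p_2$ be the two projections of $X\times X^-$, and put
\[
\cO^u:=\{(p,gB^-)\in X\times X^- : p\in gX^u\}.
\]
This is a $G$-stable subvariety of codimension $\ell(u)$. The maps $G\to X$ and $G\to X^-$ have local sections, so $\cO^u$ is a Zariski locally trivial subbundle of $X\times X^-$ for each of the two projections. Its fibre over $o\in X^-$ is $X^u$. Its fibre over the base point of $X$ is the closure of $Pu^{-1}B^-/B^-$, which is irreducible.

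It follows that the intersection
\[
I_u(Y):=\cO^u\cap(Y\times X^-)
\]
is generically transverse, and irreducible of dimension $\dim Y+\dim X^--\ell(u)$.

\begin{definition}
We set
\begin{align*}
Z_u(Y)&:=p_2(I_u(Y))=\{gB^-\in X^- : Y\cap gX^u\neq\varnothing\},\\
C_u(Y)&:=\{\xi\in\fu : Y\cap\exp(\xi)X^u\neq\varnothing\},
\end{align*}
and we denote by $e_u(Y)$ the codimension of $Z_u(Y)$ in $X^-$.
\end{definition}

The set $Z_u(Y)$ is a $T$-stable subvariety of $X^-$. From the dimension of $I_u(Y)$ we get
\begin{equation}\label{eq:lower bound}
e_u(Y)\ \ge\ \ell(u)-\dim Y,
\end{equation}
with equality if and only if $I_u(Y)\to Z_u(Y)$ is generically finite. The set $C_u(Y)$ is identified with $Z_u(Y)\cap Uo$. So it is either empty or a $T$-stable subvariety of $\fu$ of codimension $e_u(Y)$, and in the second case it contains $0$. Hence
\begin{equation}\label{eq:nonempty}
C_u(Y)\neq\varnothing\quad\Longleftrightarrow\quad Y\cap X^u\neq\varnothing .
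\end{equation}

\subsection{Codimension and the weak order}
We first show that $e_u(Y)$ depends only on the ordinary class of $Y$.

\begin{lemma}\label{lem:codim}
We have
\[
e_u(Y)=\min\left\{\ell(u)-\ell(u') : u'\le_L u,\ \ \bar\sigma_{u'}\cdot\overline{[Y]}\neq0\right\}.
\]
In particular, for $P=B$ and $v\le w$ we have $e_u(R_{v,w})=\delta(u,v,w)$.
\end{lemma}

\begin{proof}
We drop $Y$ from the notation. By Kleiman's theorem \cite{Kl74}, $\bar\sigma_{u'}\cdot\overline{[Y]}$ is the class of $Y\cap gX^{u'}$ for general $g$. It is nonzero exactly when this intersection is nonempty. Thus
\begin{equation}\label{eq:Kleiman}
\bar\sigma_{u'}\cdot\overline{[Y]}\neq0\quad\Longleftrightarrow\quad e_{u'}=0 .
\end{equation}

For a simple reflection $s$ let $P_s^-=B^-\cup B^-sB^-$, and let $\pi_s:X^-\to G/P_s^-$ be the natural $\PP^1$-bundle. The set $P_s^-X^u$ is the closure of $(B^-uP\cup B^-suP)/P$. So it equals $X^{su}$ if $su<u$, and $X^u$ if $su>u$. A point $gB^-$ lies in $\pi_s^{-1}\pi_s(Z_u)$ if and only if $Y$ meets $gP_s^-X^u$. Therefore
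\begin{equation}\label{eq:sweep}
\pi_s^{-1}\pi_s(Z_u)=
\begin{cases}
Z_{su}&\text{if }su<u,\\
Z_u&\text{if }su>u.
\end{cases}
\end{equation}
If $su<u$, this shows that either $Z_{su}=Z_u$ or $e_{su}=e_u-1$. By iteration, $e_u\le e_{u'}+\ell(u)-\ell(u')$ for all $u'\le_L u$. Together with \eqref{eq:Kleiman} this proves that $e_u$ is at most the stated minimum.

Conversely, suppose that $e_u>0$. The groups $P_s^-$ generate $G$. So the preimage of $Z_u$ in $G$, which is a nonempty proper subset, is not stable under right multiplication by all of them. In other words $\pi_s^{-1}\pi_s(Z_u)\neq Z_u$ for some $s$. By \eqref{eq:sweep} this forces $su<u$ and $e_{su}=e_u-1$. After $e_u$ such steps we reach an element $u'\le_L u$ with $\ell(u)-\ell(u')=e_u$ and $e_{u'}=0$. This proves the formula. The last assertion follows from \eqref{eq:product}.
\end{proof}

\subsection{Restriction to the base point}

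\begin{proposition}\label{prop:localization}
If $e_u(Y)=\ell(u)-\dim Y$ and $Y\cap X^u\neq\varnothing$, then
\[
\int_Y\sigma_u=\kappa\,[C_u(Y)],
\]
where $\kappa\ge1$ is the degree of $I_u(Y)\to Z_u(Y)$. In all other cases $\int_Y\sigma_u=0$.
\end{proposition}

\begin{proof}
Consider the class
\[
\zeta:=(p_2)_*[I_u(Y)]=(p_2)_*\big([\cO^u]\cdot p_1^*[Y]\big)\in H_T^*(X^-).
\]
We compute its restriction to the fixed point $o$ in two ways.

As $\cO^u$ is a locally trivial subbundle over $X^-$, its class restricts to $\sigma_u$ on $X\times\{o\}$. Pushforward along $p_2$ commutes with restriction to a fibre. Hence $\zeta|_o=\int_Y\sigma_u$.

On the other hand, $\zeta=0$ if the inequality \eqref{eq:lower bound} is strict, and $\zeta=\kappa\,[Z_u(Y)]$ if it is an equality. Restriction to $o$ factors through restriction to the open cell $Uo\cong\fu$. There $[Z_u(Y)]$ becomes $[C_u(Y)]$ if $C_u(Y)$ is nonempty, and zero otherwise. Now apply \eqref{eq:nonempty}.
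\end{proof}

\begin{corollary}\label{cor:criterion}
We have $\int_Y\sigma_u\neq0$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $Y\cap X^u\neq\varnothing$;
\item[(b)] there is $u'\le_L u$ with $\ell(u')=\dim Y$ such that the integer $\int_Y\sigma_{u'}$ is nonzero.
\end{itemize}
\end{corollary}

\begin{proof}
If $\bar\sigma_{u'}\cdot\overline{[Y]}\neq0$, then $\ell(u')\le\dim Y$. So by Lemma~\ref{lem:codim}, condition (b) is equivalent to $e_u(Y)=\ell(u)-\dim Y$. The claim follows from Proposition~\ref{prop:localization}, because the multidegree of a $T$-stable subvariety of $\fu$ is nonzero by Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Each of the three conditions implies $v\le w$, so we assume this. By \eqref{eq:c as integral} and \eqref{eq:meet}, the equivalence of (1) and (2) is Corollary~\ref{cor:criterion} for $Y=R_{v,w}$. Since $c_{u,v}^w=c_{v,u}^w$, applying it twice shows that (1) implies (3). Finally $\bar c_{u,v'}^{\,w}\neq0$ forces $u\le w$, so (3) implies (2).
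\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RYY}]
By Theorem~\ref{thm:nonvanishing} we have $u\le w$, and $\bar c_{u',v}^{\,w}\neq0$ for some $u'\le_L u$. In the situation of (1) we have $u'\le_L su$ and $su\le w$, so the same theorem gives $c_{su,v}^w\neq0$.

In the situation of (2) we have $\ell(u')=\ell(w)-\ell(v)<\ell(u)$. Let $s$ be the first letter of a reduced word for $u(u')^{-1}$. Then $u'\le_L su$ and $su<u\le w$, so again $c_{su,v}^w\neq0$.
\end{proof}

\section{From Levi subgroups to monomials}\label{sec:Levi}

In this section $X=G/B$. We fix $u,v\le w$ and write $C=C_u(R_{v,w})$. By \eqref{eq:meet} and \eqref{eq:nonempty} this set is nonempty, so it is a $T$-stable subvariety of $\fu$. To apply Lemma~\ref{lem:support} we have to compute the codimension of $C\cap\fu_J$ in $\fu_J$ for every $J\subset[r]$.

\subsection{Fixed loci}
The centralizer of $\lambda_J$ is the standard Levi subgroup $L_J$. It has Weyl group $W_J$ and opposite Borel subgroups $B_J=B\cap L_J$ and $B_J^-=B^-\cap L_J$. The space $\fu_J$ is the Lie algebra of the unipotent radical of $B_J$. We write $F=L_J/B_J$, and we denote its Schubert and opposite Schubert varieties by $F_c$ and $F^c$ for $c\in W_J$.

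For $x\in{}^JW$ we have $L_J\cap xBx^{-1}=B_J$. So there is an $L_J$-equivariant closed embedding
\[
\iota_x:F\longrightarrow X,\qquad lB_J\longmapsto lxB.
\]
The fixed locus of $\lambda_J$ in $X$ is the disjoint union of the images of the $\iota_x$. For $c\in W_J$ the map $\iota_x$ sends $B_JcB_J/B_J$ into $BcxB/B$, and it sends $B_J^-cB_J/B_J$ into $B^-cxB/B$. Preimages of Schubert varieties are closed, so
\begin{equation}\label{eq:preimages}
\iota_x^{-1}(X_w)=\bigcup_{c\in W_J,\ cx\le w}F_c,
\qquad
\iota_x^{-1}(X^u)=\bigcup_{a\in W_J,\ u\le ax}F^a .
\end{equation}

\begin{remark}\label{rem:same defect}
The results of \S\ref{sec:multidegrees} apply to $L_J$, whose adjoint quotient has the same flag varieties. For $a,b,c\in W_J$ with $b\le c$, the defect $\delta(a,b,c)$ is the same for $L_J$ as for $G$. Indeed, all $a'\le_L a$ and all $z\le c$ lie in $W_J$. The ring homomorphism $\iota_1^*$ sends $\bar\sigma_z$ to the corresponding Schubert class of $F$ if $z\in W_J$, and to zero otherwise. So the constants $\bar c_{a',b}^{\,z}$ agree for the two groups.
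\end{remark}

\begin{lemma}\label{lem:Levi}
For every $J\subset[r]$ we have $\codim(C\cap\fu_J,\fu_J)=\delta_J(u,v,w)$.
\end{lemma}

\begin{proof}
Let $\xi\in\fu_J$. Since $\exp(\xi)$ commutes with $\lambda_J$, the closed set $R_{v,w}\cap\exp(\xi)X^u$ is stable under $\lambda_J$. As $X$ is projective, this set is nonempty if and only if it contains a fixed point of $\lambda_J$. By \eqref{eq:preimages} and the equivariance of $\iota_x$, this happens if and only if
\[
F_c\cap F^b\cap\exp(\xi)F^a\neq\varnothing
\]
for some $x\in{}^JW$ and some $a,b,c\in W_J$ with $u\le ax$, $v\le bx$ and $cx\le w$. Only pairs with $b\le c$ contribute. We obtain a finite union
\[
C\cap\fu_J=\bigcup_{x,a,b,c}C_a(F^b\cap F_c),
\]
where the sets on the right are formed for the group $L_J$.

By \eqref{eq:meet} and \eqref{eq:nonempty}, the set $C_a(F^b\cap F_c)$ is nonempty exactly when $a\le c$. In that case its codimension in $\fu_J$ is $\delta(a,b,c)$, by Lemma~\ref{lem:codim} and Remark~\ref{rem:same defect}. The codimension of the union is the least of these numbers, which is \eqref{eq:defectJ}.
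\end{proof}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e=e_u(R_{v,w})$, which is the codimension of $C$ in $\fu$. Lemma~\ref{lem:Levi} for $J=[r]$ gives $e=\delta_{[r]}(u,v,w)$. By \eqref{eq:lower bound},
\[
e\ \ge\ \ell(u)+\ell(v)-\ell(w)=m_1+\dots+m_r.
\]
If this inequality is strict, then $c_{u,v}^w=0$ by \eqref{eq:c as integral} and Proposition~\ref{prop:localization}. In this case \eqref{eq:inequalities} fails for $J=[r]$, so the theorem holds.

If it is an equality, then $c_{u,v}^w$ is a positive multiple of $[C]$ by the same proposition. The theorem now follows from Lemma~\ref{lem:support} for $V=\fu$ together with Lemma~\ref{lem:Levi}.
\end{proof}

\subsection{Example: flags in \texorpdfstring{$\CC^4$}{C4}}
In type $A_3$ take
\[
u=s_2s_3,\qquad v=s_1s_3,\qquad w=s_2s_1s_3,
\]
so that $c_{u,v}^w$ is a linear form. Monk's rule gives $\bar c_{s_3,v}^{\,w}=1$. Since $s_3\le_L u\le w$, Theorem~\ref{thm:nonvanishing} shows that $c_{u,v}^w\neq0$. Thus $\delta_{[3]}(u,v,w)=1$.

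Let $J=\{2,3\}$. The conditions in \eqref{eq:defectJ} force $x=s_1$, $a=c=s_2s_3$ and $b\in\{s_3,s_2s_3\}$. From $\bar\sigma_{s_3}^2=\bar\sigma_{s_2s_3}$ we get $\delta_J(u,v,w)=1$. For each of the remaining subsets $\delta_J(u,v,w)=0$, as the following choices show.
\[
\begin{array}{c|cccc}
J&x&a&b&c\\\hline
\varnothing,\ \{1\},\ \{3\},\ \{1,3\}&w&1&1&1\\
\{2\}&s_1s_3&s_2&1&s_2\\
\{1,2\}&s_3&s_2&s_1&s_2s_1
\end{array}
\]
So the only constraint on a linear monomial is $m_2+m_3\ge1$, and Theorem~\ref{thm:main} predicts the monomials $\alpha_2$ and $\alpha_3$. To check this, note that $R_{v,w}$ is the $T$-stable curve joining $v$ and $w=s_2v$. Localization gives
\[
c_{u,v}^w=\frac{\sigma_u|_w-\sigma_u|_v}{\alpha_2}=\frac{\alpha_2(\alpha_2+\alpha_3)-0}{\alpha_2}=\alpha_2+\alpha_3 .
\]

\section{Application: equivariant quantum cohomology}\label{sec:quantum}

Corollary~\ref{cor:criterion} holds for any $T$-stable subvariety of $X=G/P$. We now apply it to subvarieties swept out by rational curves.

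\subsection{Gromov--Witten varieties}
Let $M=\overline M_{0,3}(X,d)$ be the space of stable maps of genus zero and class $d$ with three marked points. It is an irreducible projective $G$-variety \cite{FP97,KP01,Th98}, and it has $G$-equivariant evaluation maps $\ev_1,\ev_2,\ev_3:M\to X$. The structure constants are given by
\[
N_{u,v}^{w,d}=\int_M\ev_1^*\sigma_u\cdot\ev_2^*\sigma_v\cdot\ev_3^*[X_w],
\]
see \cite{Mi06}. They are symmetric in $u$ and $v$. Put
\[
M_w:=\ev_3^{-1}(X_w),\qquad M_{v,w}:=\ev_2^{-1}(X^v)\cap M_w .
\]
The first two parts of the next lemma are known, compare \cite[\S3]{BCMP13}. We include their short proofs.

\begin{lemma}\label{lem:GW}
Let $u,v,w\in W^P$.
\begin{enumerate}
\item The set $M_w$ is irreducible, and $M_{v,w}$ is empty or irreducible.
\item We have $\ev_2^*\sigma_v\cdot\ev_3^*[X_w]\cap[M]=[M_{v,w}]$, where the empty set has class zero.
\item If both $\ev_1^{-1}(X^u)$ and $\ev_2^{-1}(X^v)$ meet $M_w$, then $\ev_1^{-1}(X^u)$ meets $M_{v,w}$.
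\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $M\cong G\times^P M_1$, where $M_1$ is the fibre of $\ev_3$ over the base point. The connected group $P$ preserves each irreducible component of $M_1$. Since $M$ is irreducible, so is $M_1$. Hence $M_w$, which is locally trivial over $X_w$ with fibre $M_1$, is irreducible. The set
\[
\{(f,gB^-)\in M_w\times X^- : \ev_2(f)\in gX^v\}
\]
is the pullback to $M_w$ of the bundle $\cO^v\to X$, so it is irreducible as well. As $M_w$ is $U$-stable, the open part of this set lying over $Uo$ is isomorphic to $U\times M_{v,w}$.

(2) For general $g,h\in G$, Kleiman's theorem \cite{Kl74} shows that the preimage of $gX^v\times hX_w$ under $(\ev_2,\ev_3)$ is empty, or has the expected codimension and is generically transverse. For general $g,h$ we can also write $g^{-1}h=b^-b$ with $b^-\in B^-$ and $b\in B$. Then the preimage is the translate of $M_{v,w}$ by $gb^-$. So $M_{v,w}$ has the same properties, and the formula follows.

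(3) The set $UX^u$ is open in $X$, being the image of an open subset of $\cO^u$ under the bundle projection to $X$. The same holds for $UX^v$. By assumption $\ev_1^{-1}(UX^u)$ and $\ev_2^{-1}(UX^v)$ cut out nonempty open subsets of $M_w$. By (1) these subsets meet. So there are $f\in M_w$ and $g_1,g_2\in U$ with $\ev_1(f)\in g_1X^u$ and $\ev_2(f)\in g_2X^v$.

Write $\lambda=\lambda_\varnothing$ and $g_i(t)=\lambda(t)g_i\lambda(t)^{-1}$. Then
\[
\ev_1(\lambda(t)f)\in g_1(t)X^u,\qquad \ev_2(\lambda(t)f)\in g_2(t)X^v ,
\]
and $g_i(t)\to1$ as $t\to0$. Since $M_w$ is projective and $T$-stable, the limit $f_0=\lim_{t\to0}\lambda(t)f$ exists in $M_w$. It satisfies $\ev_1(f_0)\in X^u$ and $\ev_2(f_0)\in X^v$.
\end{proof}

\subsection{Non-vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Suppose that $M_{v,w}$ is empty, or that $\ev_1$ is not generically finite on it. By Lemma~\ref{lem:GW}(2) we then have $N_{z,v}^{w,d}=0$ for all $z\in W^P$, so both conditions of the theorem fail.

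In the remaining case $Y=\ev_1(M_{v,w})$ is a $T$-stable subvariety of $X$ by Lemma~\ref{lem:GW}(1). If $k\ge1$ denotes the degree of $M_{v,w}\to Y$, the projection formula gives
\begin{equation}\label{eq:N as integral}
N_{z,v}^{w,d}=k\int_Y\sigma_z\qquad\text{for all }z\in W^P .
\end{equation}

Assume that $N_{u,v}^{w,d}\neq0$. By \eqref{eq:N as integral} and Corollary~\ref{cor:criterion} there is $u'\le_L u$ with $\bar N_{u',v}^{w,d}\neq0$. Exchanging the roles of $u$ and $v$ produces $v'$.

Conversely, assume that $u'$ and $v'$ exist. By \eqref{eq:N as integral}, $\bar N_{u',v}^{w,d}\neq0$ says that $\ell(u')=\dim Y$ and $\int_Y\sigma_{u'}\neq0$. This is condition (b) of Corollary~\ref{cor:criterion}. From $\bar N_{u,v'}^{w,d}\neq0$ we see that $\ev_1^{-1}(X^u)$ meets $M_w$. Since $M_{v,w}$ is nonempty, Lemma~\ref{lem:GW}(3) shows that $Y$ meets $X^u$, which is condition (a). Hence $\int_Y\sigma_u\neq0$, and so $N_{u,v}^{w,d}\neq0$.
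\end{proof}

\end{document}
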